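\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uprop}{u_{\rm prop}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Band sums and composite knots after one rational tangle replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a band sum of two knots, neither of determinant one, cannot have (proper rational) unknotting number one. The same holds for every knot to which their connected sum is ribbon concordant. We also show that a crossing change on a connected sum of any $n$ non-trivial knots leaves a knot of bridge number at least $n$. This bound is sharp, and for $n=2$ it is Scharlemann's theorem.
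\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textbf{unknotting number} $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into the unknot. Little is known about its behavior under sums. Brittenham and Hermiller showed that it is not additive \cite{BH}, and the basic result valid for all composite knots is still Scharlemann's: they have $u\geq 2$ \cite{Sch}. Baker, Buck, Moore, O'Donnol and Taylor proved the analogue for $\theta$-curves, and allowed any proper rational tangle replacement in place of the crossing change \cite{BBMOT}. We strengthen Scharlemann's theorem in two ways. We allow the summands to be joined along an arbitrary band, and we show that a sum of many knots remains complicated after one move.

A \textbf{band sum} of $K_1$ and $K_2$ is obtained by joining the components of the split link $K_1\sqcup K_2$ along any band. Such a knot is often prime, so there may be no summing sphere with which to argue. Imori, Park and Taniguchi conjecture that every band sum of two non-trivial knots nevertheless has $u\geq2$ \cite[Conjecture 1.1]{IPT}. They prove this when the band sum is slice and one summand has a non-zero instanton concordance invariant.

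Write $K_0\leq K$ if there is a ribbon concordance from $K_0$ to $K$. Miyazaki proved that $K_1\#K_2\leq K$ for every band sum $K$ of $K_1$ and $K_2$ \cite{Miy}. The conjecture would therefore follow if $u$ were monotone under ribbon concordance, but that is not known \cite{IPT}. Let $\uprop\leq u$ denote the least number of proper rational tangle replacements needed to reach the unknot (see Section~\ref{sec:rtr}). We prove:

\begin{theorem}\label{thm:band}
Let $K_1$ and $K_2$ be knots with $\det K_1\neq1$ and $\det K_2\neq 1$. If $K$ is a band sum of $K_1$ and $K_2$, or more generally if $K_1\#K_2\leq K$, then $u(K)\geq\uprop(K)\geq2$.
\end{theorem}

This settles the conjecture, for all bands, when both summands are alternating and when both have at most nine crossings. Theorem~\ref{thm:band} is a consequence of a result about any number of summands and any product of the move. Let $b$ denote bridge number.

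\begin{theorem}\label{thm:ribbon}
Let $K_1,\dots,K_n$, $n\geq2$, be knots with $\det K_i\neq1$, and suppose $K_1\#\cdots\#K_n\leq K$. If $K'$ is obtained from $K$ by a proper rational tangle replacement, then either
\begin{itemize}
\item $\prod_{i\neq j}\det K_i$ divides $\det K'$ for some $j$, or
\item $b(K')\geq n+1$.
\end{itemize}
\end{theorem}

For the connected sum itself we need no hypothesis on determinants.

\begin{theorem}\label{thm:sum}
Let $K$ be a connected sum of $n$ non-trivial knots. If a knot or link $K'$ is obtained from $K$ by a crossing change, or by any rational tangle replacement of distance at least two, then $b(K')\geq n$.
\end{theorem}

For $n=2$ this is Scharlemann's theorem, together with its extension to rational tangle replacements by the argument of \cite{GL,Zhang}. We prove Theorem~\ref{thm:sum} in Section~\ref{sec:sum}. In both Theorem~\ref{thm:ribbon} and Theorem~\ref{thm:sum}, what we bound is the number of meridians needed to generate the group of $K'$.

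\begin{proof}[Proof of Theorem~\ref{thm:ribbon} (and Theorem~\ref{thm:band})]
The concordance and the replacement determine, for each $i$, a homomorphism $\psi_i$ from the group of dihedral representations of $K_i$ to the circle; see Definition~\ref{defn:psi}. There are two cases.

\noindent{\bf Case 1.} At most one $\psi_i$ is non-zero. Then Proposition~\ref{prop:divides} gives the first conclusion.

\noindent{\bf Case 2.} At least two of the $\psi_i$ are non-zero. Then Proposition~\ref{prop:bridge} gives the second conclusion.

When $n=2$, neither conclusion holds for the unknot. This gives $\uprop(K)\neq 1$. The knot $K$ is also non-trivial, since $\det K_1\det K_2$ divides $\det K$ (see the paragraph after Lemma~\ref{lem:extend}). Theorem~\ref{thm:band} follows.
\end{proof}

The proofs send meridians to reflections and adjust the representation until the two mirrors at the site of the move meet at the required angle. Several ingredients have precedents.
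\begin{itemize}
\item Joseph, Klug, Ruppik and Schwartz \cite{JKRS} gave a group-theoretic proof of Scharlemann's theorem for connected sums whose two summands have determinant different from one. It rests on a theorem of Fine, Howie and Rosenberger \cite{FHR}.
\item Imposing a proper power relation by solving one polynomial equation, as in Section~\ref{sec:sum}, is the method of \cite{BMS,FHR}.
\item Topological arguments with representations of free products of cyclic groups in compact groups appear in work of Boyer \cite{Boy} and Howie \cite{How}. Our comparison of signs at special representations is modeled on Howie's.
\item Gordon \cite{Gor} extended representations over ribbon concordances using the degree argument of Gerstenhaber and Rothaus \cite{GR}.
\item Representations by reflections and pseudo-reflections are used to bound bridge number in \cite{BBK,Cor}.
\end{itemize}
The difficulty in Theorem~\ref{thm:ribbon} is that the move is made at the far end of the concordance. Extensions over the concordance are not unique and need not vary continuously. We deal with this by counting, modulo two, the extensions for which the roots of the two reflections make an obtuse angle.

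\begin{remark}
The bounds are sharp. Unknotting one summand in a sum of $n$ trefoils leaves a knot of bridge number $n$. A sum of $n$ two-bridge knots with pairwise coprime determinants is one crossing change away from a Montesinos knot with $n+1$ tangles, one of which is $1/2$. That knot has an $(n+1)$-bridge position, and its determinant is prime to each $\det K_i$.

Distance one must be excluded. For odd $p,q>1$, the $pq$-surgery on the $(p,q)$ torus knot is a sum of two lens spaces \cite{Mos}. The quotient by the strong inversion is a composite knot that is unknotted by a replacement of distance one.
\end{remark}

\begin{remark}
We do not prove the whole conjecture of \cite{IPT}. A summand of determinant one has no non-trivial dihedral representations, and our argument for band sums says nothing about it. (The results of \cite{IPT} do cover some such summands.) Nor can Theorem~\ref{thm:sum} be iterated, since $K'$ need not be composite. In particular, we do not decide whether a sum of $n$ non-trivial knots has $u\geq n$.
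\end{remark}

\subsection{Theta-curves and knotoids}

The three cycles of a $\theta$-curve are its \textbf{constituent knots}. The first statement below applies to prime $\theta$-curves as well as to the composite ones treated in \cite{BBMOT}.

\begin{cor}\label{cor:theta}
Let $K$ be a constituent knot of a $\theta$-curve $\theta$.
\begin{enumerate}
\item If $K$ satisfies the hypotheses of Theorem~\ref{thm:band}, then $\uprop(\theta)\geq2$.
\item If $K$ is a connected sum of $n$ non-trivial knots, then after any proper rational tangle replacement on $\theta$ some constituent knot has bridge number at least $n$.
\end{enumerate}
\end{cor}

\begin{proof}
If both strands of the replaced tangle lie in $K$, then $K$ undergoes a proper rational tangle replacement. Otherwise its knot type is unchanged. Apply Theorems~\ref{thm:band} and~\ref{thm:sum}, noting for (2) that $b(K)\geq n+1$ by Schubert's additivity of $b-1$.
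\end{proof}

The overpass and underpass closures of a knotoid are constituent knots of its associated $\theta$-curve. Crossing changes and forbidden moves on the knotoid are crossing changes on that $\theta$-curve \cite[Section 1.1]{BBMOT}. Hence:

\begin{cor}
If a closure of a knotoid satisfies the hypotheses of Theorem~\ref{thm:band}, then no single crossing change or forbidden move makes the knotoid trivial.\qed
\end{cor}

\section{Definitions and Conventions}

We write $\pi(K)=\pi_1(S^3\setminus K)$. A \textbf{meridian} is any element of $\pi(K)$ freely homotopic to a meridional circle, with either orientation. The group $\pi(K)$ is generated by $b(K)$ meridians. The double branched cover of a knot $K$ is $\Sigma(K)$, and $\det K=|H_1(\Sigma(K))|$ is odd.

\subsection{Crossing changes and rational tangle replacement}\label{sec:rtr}

Let $B$ be a ball that meets a knot $K$ in a trivial two-strand tangle. A \textbf{rational tangle replacement} (RTR) exchanges this tangle for a different trivial tangle with the same endpoints. In each tangle a disk separates the two strands. If $\gamma$ and $\gamma'$ are the boundaries of these disks, the \textbf{distance} $\Delta$ of the RTR is half their geometric intersection number in $\partial B\setminus K$. The RTR is \textbf{proper} if the two tangles pair the four endpoints in the same way. This happens exactly when $\Delta$ is even, and the result is then a knot. A crossing change has $\Delta=2$.

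We use the following standard form of the Montesinos trick.

\begin{lemma}\label{lem:rtr}
Suppose $K'$ is obtained from a knot $K$ by an RTR of distance $\Delta$. Then there are meridians $x,y\in\pi(K)$ and an epimorphism
\[
\pi(K')\longrightarrow \pi(K)/\ncl{x^2,(xy)^\Delta}
\]
that takes every meridian to a conjugate of $x$.
\end{lemma}

\begin{proof}
Let $M=S^3\setminus(K\cup\operatorname{int}B)$. Then $\pi(K)=\pi_1(M)/\ncl{\gamma}$ and $\pi(K')=\pi_1(M)/\ncl{\gamma'}$. The group $\pi_1(B\setminus K)$ is free on two meridians $x$ and $y$. Modulo $x^2$ and $y^2$ it is infinite dihedral, and $\langle xy\rangle$ is the fundamental group of the solid torus that double branched covers $B$. A lift of $\gamma'$ runs $\Delta$ times around this solid torus, so $\gamma'$ becomes $(xy)^{\pm\Delta}$. Since $y$ is conjugate to $x^{\pm1}$ in $\pi(K)$, the epimorphism from $\pi_1(M)$ to the displayed quotient kills $\gamma'$. Every component of $K'$ meets $S^3\setminus B$, which gives the statement about meridians.
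\end{proof}

\subsection{Sums and ribbon concordance}

The group of $K_0=K_1\#\cdots\#K_n$ is the free product of the groups $\pi(K_i)$ amalgamated along a common meridian $\mu$.

We have $K_0\leq K$ when $K$ is obtained from the split union of $K_0$ and an $r$-component unlink by attaching $r$ bands that join all the components together. The births of the unknots and the band moves trace out an annulus in $S^3\times[0,1]$. Let $\Pi$ be the fundamental group of its complement. Let $F$ be the free group on meridians $x_1,\dots,x_r$ of the unlink.

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{Gor}}]\label{lem:pres}
The map $\pi(K)\to\Pi$ is onto and takes meridians to conjugates of $\mu^{\pm1}$. There are $g_1,\dots,g_r\in\pi(K_0)*F$ such that
\[
\Pi=\big(\pi(K_0)*F\big)\big/\ncl{x_j^{-1}g_j\mu g_j^{-1}:1\leq j\leq r}.
\]
\end{lemma}

\begin{proof}
Starting from the $K_0$ end, the exterior of the annulus is built with one 1-handle for each unknot and one 2-handle for each band. From the other end it is built with 2-handles and 3-handles, which gives the first statement.

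Each 2-handle makes the meridians of the two components joined by its band conjugate. The components and the bands form a tree, which we root at $K_0$. The relations thus have the form $x_j=h_jx_{j'}h_j^{-1}$, where $j'$ is the parent of $j$ and $x_0=\mu$. Working outward from the root, replace the displayed occurrence of $x_{j'}$ by $g_{j'}\mu g_{j'}^{-1}$.
\end{proof}

\subsection{Preliminary results on reflections}

Let $V$ be a finite-dimensional real or complex vector space with a symmetric bilinear form, possibly degenerate. If $\ip uu=1$, the \textbf{reflection} with \textbf{root} $u$ is $r_u(z)=z-2\ip zu u$. For an isometry $g$ we have $gr_ug^{-1}=r_{gu}$.

\begin{lemma}\label{lem:refl}
\begin{enumerate}
\item If $u,u'$ are roots and $\ip u{u'}=\cos(\pi/\Delta)$ with $\Delta\geq2$, then $(r_ur_{u'})^\Delta=1$.
\item If a group of isometries is generated by $b$ reflections, then the roots of all of its reflections span a space of dimension at most $b$.
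\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the form is non-degenerate on the plane spanned by $u$ and $u'$. The product $r_ur_{u'}$ rotates that plane through $2\pi/\Delta$ and fixes its orthogonal complement.

In (2), let $W$ be the span of the roots of the generators. The generators preserve $W$ and act trivially on $V/W$, so the whole group does. If $r_u$ is in the group, then $2u=u-r_uu\in W$.
\end{proof}

Fix orthonormal vectors $v,e\in\R^3$, spanning a plane $P$. We regard $O(2)$ as the subgroup of $O(3)$ fixing $P^\perp$ pointwise, and write $R_\omega$ for rotation of $P$ through $\omega$.

Let $G$ be a knot group or the group $\Pi$. It is normally generated by a meridian $\mu$, and there is a homomorphism $\epsilon\colon G\to\Z/2$ with $\epsilon(\mu)=1$. A \textbf{dihedral representation} is a homomorphism $\rho\colon G\to O(2)$ with $\rho(\mu)=r_v$. Writing $\rho(g)=R_{c(g)}r_v^{\epsilon(g)}$ identifies these with the functions $c\colon G\to\R/2\pi\Z$ such that
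\[
c(\mu)=0,\qquad c(gg')=c(g)+(-1)^{\epsilon(g)}c(g').
\]
They form an abelian group $\D(G)$ under addition. Conjugating by $r_e$ changes $c$ to $-c$. If $c\neq0$, the image contains two different reflections, and so fixes no non-zero vector of $P$.

For a knot, $\D(K)=\D(\pi(K))$ is the group of Fox colorings in which $\mu$ has color zero. It is isomorphic to $\operatorname{Hom}(H_1(\Sigma(K)),\R/2\pi\Z)$, and so has order $\det K$. For a connected sum, $\D(K_0)=\bigoplus_i\D(K_i)$.

\section{Proof of Theorem \ref{thm:band} and Theorem \ref{thm:ribbon}}

Throughout this section $K_0=K_1\#\cdots\#K_n\leq K$ and $\det K_i\neq1$ for all $i$. We first describe the extensions of a representation over the concordance as fixed points.

Let $\rho\colon\pi(K_0)\to O(3)$ satisfy $\rho(\mu)=r_v$. For $\mathbf u=(u_1,\dots,u_r)$ in $S=(S^2)^r$, extend $\rho$ to $\rho_{\mathbf u}\colon\pi(K_0)*F\to O(3)$ by $x_j\mapsto r_{u_j}$. Define
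\[
\Psi_\rho\colon S\to S,\qquad \Psi_\rho(\mathbf u)=\big(\rho_{\mathbf u}(g_1)v,\dots,\rho_{\mathbf u}(g_r)v\big).
\]
Let $T\subset S$ be the torus on which every $u_j$ lies in $P$.

\begin{lemma}\label{lem:extend}
The assignment $\mathbf u\mapsto\rho_{\mathbf u}$ is a bijection from the fixed points of $\Psi_\rho$ to the extensions of $\rho$ to $\Pi$. If $\rho$ is dihedral, then $\Psi_\rho(T)\subset T$, and the fixed points in $T$ correspond to the dihedral extensions. There is at least one of these, and each is a non-degenerate fixed point of $\Psi_\rho|_T$.
\end{lemma}

\begin{proof}
At a fixed point the relations of Lemma~\ref{lem:pres} hold. Conversely, an extension $\bar\rho$ comes from exactly one fixed point, namely $u_j=\bar\rho(g_j)v$.

Suppose $\rho$ is dihedral. If $\mathbf u\in T$, then $\rho_{\mathbf u}$ has image in $O(2)$. Conversely, a dihedral extension has $\bar\rho(g_j)v\in P$. On the unit circle of $P$, a reflection whose root has angle $\phi$ acts by $\omega\mapsto2\phi+\pi-\omega$. So in angle coordinates $\Psi_\rho|_T$ has the form $\phi\mapsto2A\phi+\phi_0$, with $A$ an integer matrix. The determinant of $I-2A$ is odd. Hence $\phi\mapsto\phi-\Psi_\rho(\phi)$ is a covering map of $T$, which proves the last statement.
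\end{proof}

Thus restriction $\D(\Pi)\to\D(K_0)$ is onto. Call its kernel $N$. Restriction $\D(\Pi)\to\D(K)$ is injective by Lemma~\ref{lem:pres}. It follows that $\D(\Pi)$ is finite of odd order, and that $\det K_0$ divides $\det K$.

Now let $K'$ be obtained from $K$ by a proper RTR, of even distance $\Delta$. By Lemmas~\ref{lem:rtr} and~\ref{lem:pres}, there is an element $h\in\pi(K_0)*F$ and an epimorphism
\begin{equation}\label{eq:Q}
\pi(K')\longrightarrow Q=\Pi/\ncl{\mu^2,(\mu h\mu h^{-1})^\Delta}
\end{equation}
that takes meridians to conjugates of $\mu$. Replacing $h$ by $h\mu$ if necessary, we assume $\epsilon(h)=0$.

\begin{defn}\label{defn:psi}
Define a homomorphism $\tau\colon\D(\Pi)\to\R/2\pi\Z$ by $\tau(c)=c(h)$. Let $m$ be the order of $\tau(N)$, which is odd. Then $m\tau$ vanishes on $N$, so it induces a homomorphism $\psi\colon\D(K_0)\to\R/2\pi\Z$. Let $\psi_i$ be the restriction of $\psi$ to $\D(K_i)$.
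\end{defn}

If $\bar\rho$ is the representation given by $\bar c\in\D(\Pi)$, then $\ip v{\bar\rho(h)v}=\cos\tau(\bar c)$. All values of $\tau$ and $\psi$ have odd order, so their cosines are non-zero.

\begin{lemma}\label{lem:count}
Let $c\in\D(K_0)$.
\begin{enumerate}
\item If $\psi(c)=0$, then $c$ has a dihedral extension $\bar c$ with $\tau(\bar c)=0$.
\item The number of dihedral extensions $\bar c$ with $\cos\tau(\bar c)<0$ is odd if and only if $\cos\psi(c)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dihedral extensions form a coset of $N$. On this coset $\tau$ takes the values $\omega+2\pi k/m$ for $0\leq k<m$, where $m\omega=\psi(c)$. This gives (1). Each value is taken $|N|/m$ times, an odd number. So (2) follows from the identity
\[
\prod_{k=0}^{m-1}2\cos(\omega+2\pi k/m)=2\cos m\omega .
\]
This is the identity $\prod_{\zeta^m=1}(\zeta z+\zeta^{-1}z^{-1})=z^m+z^{-m}$, valid for odd $m$, at $z=e^{i\omega}$.
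\end{proof}

\subsection{Case 1: When at most one $\psi_i$ is non-zero.}

\begin{prop}\label{prop:divides}
If $\psi_i=0$ for all $i\neq j$, then $\prod_{i\neq j}\det K_i$ divides $\det K'$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}(1), the image of $\ker\tau$ in $\D(K_0)$ contains $\bigoplus_{i\neq j}\D(K_i)$. So $\prod_{i\neq j}\det K_i$ divides $|\ker\tau|$. A representation in $\ker\tau$ kills $h$ and $\mu^2$, and therefore factors through $Q$. Since \eqref{eq:Q} is onto, we may take the base meridian of $K'$ to be one that maps to $\mu$. Pulling back then embeds $\ker\tau$ as a subgroup of $\D(K')$.
\end{proof}

\subsection{Case 2: When at least two of the $\psi_i$ are non-zero.}

The next lemma takes the place of the intermediate value theorem. We use the fixed point index as in \cite[VII.5]{Dold}. It is unchanged by a homotopy whose total fixed set is compact, and when all fixed points are non-degenerate it is a sum of one term $\pm1$ for each.

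\begin{lemma}\label{lem:parity}
Let $\rho_s\colon\pi(K_0)\to O(3)$, $0\leq s\leq1$, be a continuous path of representations with $\rho_s(\mu)=r_v$. Suppose $\rho_0$ and $\rho_1$ are dihedral, given by $c$ and $c'$, and that $\cos\psi(c)$ and $\cos\psi(c')$ have opposite signs. Then some $\rho_s$ has an extension $\bar\rho\colon\Pi\to O(3)$ with $\ip v{\bar\rho(h)v}=0$.
\end{lemma}

\begin{proof}
Suppose not. Put $\Psi_s=\Psi_{\rho_s}$ and
\[
p(s,\mathbf u)=\ip v{(\rho_s)_{\mathbf u}(h)v},\qquad U_s=\{\mathbf u\in S:p(s,\mathbf u)<0\}.
\]
The set of pairs $(s,\mathbf u)$ with $\Psi_s(\mathbf u)=\mathbf u$ is compact, and $p$ does not vanish on it. So the part of it on which $p<0$ is compact too. Hence the fixed point index of $\Psi_s$ on $U_s$ does not depend on $s$.

We claim that for $s=0$ this index is congruent modulo two to the number of fixed points in $U_0\cap T$. Let $\sigma$ be the reflection of $\R^3$ in the plane $P$, acting diagonally on $S$. Its fixed set in $S$ is $T$. It fixes $v$ and commutes with the image of $\rho_0$. It therefore commutes with $\Psi_0$ and preserves $U_0$. We make two small $\sigma$-equivariant perturbations of $\Psi_0$ with compact support in $U_0$. Neither changes the index or the restriction to $T$.

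First consider one of the finitely many fixed points in $U_0\cap T$. Choose coordinates $(\xi,\eta)$ centered there in which $\sigma(\xi,\eta)=(\xi,-\eta)$. By equivariance the derivative of $\Psi_0$ at this point is block diagonal. By Lemma~\ref{lem:extend} the $\xi$ block does not have eigenvalue $1$. Add $(0,\delta\beta(\xi,\eta)\eta)$ to $\Psi_0$, where $\beta$ is a $\sigma$-invariant bump function equal to $1$ near the origin. For small $\delta\neq0$ the new $\eta$ block does not have eigenvalue $1$ either. After doing this at each such point, all fixed points in $U_0\cap T$ are non-degenerate, and hence isolated in $S$.

The other fixed points in $U_0$ now form a compact subset of $U^*=U_0\setminus T$, on which $\sigma$ acts freely. Equivariant maps $U^*\to S$ are the sections of the bundle $(U^*\times S)/\sigma\to U^*/\sigma$. Perturb our section near this compact set so that it is transverse to the section given by the inclusion. The fixed points in $U^*$ are then non-degenerate and finite in number, and $\sigma$ pairs them off. This proves the claim.

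The same argument applies at $s=1$. By Lemma~\ref{lem:extend}, the numbers of dihedral extensions of $c$ and of $c'$ with $\cos\tau<0$ therefore have the same parity. This contradicts Lemma~\ref{lem:count}(2).
\end{proof}

\begin{lemma}\label{lem:perp}
Suppose at least two of the $\psi_i$ are non-zero. Then there is a representation $\bar\rho\colon\Pi\to O(3)$, and there are unit vectors $e_1,\dots,e_n$ orthogonal to $v$, such that
\begin{enumerate}
\item $\bar\rho(\mu)=r_v$ and $\ip v{\bar\rho(h)v}=0$, and
\item $\bar\rho(\pi(K_i))$ fixes no non-zero vector in the span of $v$ and $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $\psi_1$ and $\psi_2$ are non-zero. A non-trivial finite subgroup of the circle contains an element with negative cosine, and in a group of odd order every element is a double. So we can choose $c_1\in\D(K_1)$ and $c_2\in\D(K_2)$ such that $\alpha=\psi(c_1)$ and $\beta=\psi(c_2)$ satisfy $\cos2\alpha<0$ and $\cos2\beta<0$. For $i\geq3$ choose any non-zero $c_i\in\D(K_i)$, and put $\omega=\sum_{i\geq3}\psi(c_i)$. Then
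\begin{align*}
\cos(\omega+\alpha+\beta)+\cos(\omega-\alpha-\beta)&=2\cos\omega\cos(\alpha+\beta),\\
\cos(\omega+\alpha-\beta)+\cos(\omega-\alpha+\beta)&=2\cos\omega\cos(\alpha-\beta).
\end{align*}
The product of the right sides is $2\cos^2\omega\,(\cos2\alpha+\cos2\beta)<0$. So both signs occur among the four cosines on the left. That is, there are signs $\delta_i,\delta_i'\in\{\pm1\}$ such that $c=\sum\delta_ic_i$ and $c'=\sum\delta_i'c_i$ satisfy $\cos\psi(c)\cos\psi(c')<0$.

For each $i$ choose a path $e_i(s)$ in the unit circle of $v^\perp$ from $\delta_ie$ to $\delta_i'e$. Identify $P$ with the span of $v$ and $e_i(s)$ by $v\mapsto v$ and $e\mapsto e_i(s)$. Let $\pi(K_i)$ act on that plane by $c_i$, and trivially on its orthogonal complement. In each of these actions $\mu$ acts as $r_v$, so together they define $\rho_s\colon\pi(K_0)\to O(3)$. The ends of this path are the dihedral representations $c$ and $c'$.

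Lemma~\ref{lem:parity} gives a parameter $s$ and an extension $\bar\rho$ of $\rho_s$ satisfying (1). Since every $c_i$ is non-zero, (2) holds with $e_i=e_i(s)$.
\end{proof}

This representation factors through $Q$ and has non-abelian image, which already shows that $K'$ is knotted. To bound the bridge number we move its mirrors away from the origin.

\begin{prop}\label{prop:bridge}
If at least two of the $\psi_i$ are non-zero, then $b(K')\geq n+1$.
\end{prop}

\begin{proof}
Take $\bar\rho$ and $e_1,\dots,e_n$ from Lemma~\ref{lem:perp}, and put $u_j=\bar\rho(g_j)v$. An affine map $z\mapsto r_uz+w$ of $\R^3$ is an involution exactly when $w\in\R u$. It is then the reflection in a plane with normal $u$.

To each $(a,a_1,\dots,a_n,t_1,\dots,t_r)\in\R^{1+n+r}$ we associate an affine action of $\pi(K_0)*F$ with linear part $\bar\rho$. An element $g\in\pi(K_i)$ acts by
\[
z\longmapsto\bar\rho(g)z+(1-\bar\rho(g))(av+a_ie_i),
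\]
and $x_j$ acts by $z\mapsto r_{u_j}z+t_ju_j$. The first formula is the conjugate of $\bar\rho|_{\pi(K_i)}$ by a translation. It sends $\mu$ to $z\mapsto r_vz+2av$ for every $i$, so the action is well defined. The translation part of each group element is a linear function of the parameters. By Lemma~\ref{lem:perp}(2), if all translation parts vanish then so do the parameters.

Both $x_j$ and $g_j\mu g_j^{-1}$ act as involutions with linear part $r_{u_j}$, so their translation parts lie in $\R u_j$. The relation $x_j=g_j\mu g_j^{-1}$ is thus one homogeneous linear equation in the parameters. The parameters that give actions of $\Pi$ therefore form a subspace $Z$ with $\dim Z\geq n+1$.

In each of these actions $\mu$ and $h\mu h^{-1}$ are reflections in perpendicular planes, so their product has order two. As $\Delta$ is even, the action factors through $Q$. By \eqref{eq:Q}, the group $Q$ is generated by $b(K')$ conjugates of $\mu$. The translation part of each generator lies in a line that does not depend on the parameters. Recording these translation parts gives an injective linear map $Z\to\R^{b(K')}$.
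\end{proof}

\section{Connected sums and rational tangle replacements}\label{sec:sum}

In this section we prove Theorem~\ref{thm:sum}. With no concordance to extend over, we have no need of compactness and can use complex representations. Dihedral representations are replaced by those in the following theorem.

\begin{theorem}[Kronheimer--Mrowka {\cite[Corollary 7.17]{KM}}]\label{thm:KM}
The group of every non-trivial knot in $S^3$ has an irreducible representation in $SU(2)$ that sends meridians to elements of trace zero.\qed
\end{theorem}

Let $K=K_1\#\cdots\#K_n$ with every $K_i$ non-trivial. An element of trace zero in $SU(2)$ acts on $\R^3$ as a rotation through $\pi$, which is the negative of a reflection. Multiplying by $(-1)^\epsilon$, we obtain from Theorem~\ref{thm:KM} a representation $\pi(K_i)\to O(3)$ that sends meridians to reflections. By irreducibility their roots are not all parallel. The span $V_i$ of these roots is thus an invariant Euclidean space of dimension at least two.

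Let $G_i\subset O(V_i)$ be the image of $\pi(K_i)$. Write $V_i=\R v\oplus U_i$, where $v$ is a root for $\mu$ and $U_i=v^\perp\neq0$. Let $G$ be the free product of the $G_i$ amalgamated along $C=\{1,r_v\}$. There is an epimorphism $\pi(K)\to G$ with $\mu\mapsto r_v$.

\subsection{A family of representations.}

Fix vectors $b_i\in U_i$ and a number $t\in\C$. Let $V$ be the complexification of $\R v\oplus U_1\oplus\cdots\oplus U_n$. Give $V$ the symmetric bilinear form that restricts to the given form on each $V_i$ and satisfies
\[
\ip z{z'}=t\,\ip z{b_i}\ip{z'}{b_j}\qquad\text{for }z\in U_i,\ z'\in U_j,\ i\neq j.
\]
The form is non-degenerate on $V_i\otimes\C$, so $V$ is the direct sum of this subspace and its orthogonal complement. Let $G_i$ act trivially on that complement. A reflection of $V_i$ then acts on $V$ as the reflection with the same root. In particular the $n$ actions agree on $C$, and so define a representation $\rho_t$ of $G$. The roots of the conjugates of $\rho_t(r_v)$ span $V$, and $\dim V\geq n+1$.

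For $g\in G_i$ we have $\rho_t(g)=1+(g-1)P_i$, where $P_i$ is the orthogonal projection to $V_i\otimes\C$. This projection is the identity on $V_i$, and it sends $z\in U_j$ to $t\ip z{b_j}b_i$ when $j\neq i$. Hence
\begin{equation}\label{eq:linear}
\rho_t(g)=\rho_0(g)+tL_g,\qquad L_g(z)=\Big(\sum_{j\neq i}\ip{z_j}{b_j}\Big)(gb_i-b_i),
\end{equation}
where $z_j$ is the component of $z$ in $U_j\otimes\C$.

\begin{lemma}\label{lem:degree}
Let $g=g_1\cdots g_\ell$ with $\ell\geq2$, where $g_k\in G_{i_k}\setminus C$ and $i_k\neq i_{k+1}$. Suppose neither $g_1$ nor $g_\ell$ commutes with $r_v$. Then the $b_i$ can be chosen so that $p(t)=\ip v{\rho_t(g)v}$ is a non-constant polynomial.
\end{lemma}

\begin{proof}
Neither the vector $\rho_t(g_\ell)v=g_\ell v$ nor the functional $\ip v\cdot$ depends on $t$. By \eqref{eq:linear}, $p$ is a polynomial, and its coefficient of $t^{\ell-1}$ is
\[
\ip v{L_{g_1}\cdots L_{g_{\ell-1}}g_\ell v}
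=\ip{g_1^{-1}v}{b_{i_1}}\ \ip{g_\ell v}{b_{i_\ell}}\prod_{1<k<\ell}\ip{g_kb_{i_k}-b_{i_k}}{b_{i_k}}.
\]
We check that each factor is a non-zero polynomial function of $(b_1,\dots,b_n)$. Since $g_1$ and $g_\ell$ do not commute with $r_v$, neither $g_1^{-1}v$ nor $g_\ell v$ lies in $\R v$. This deals with the first two factors. The form on $V_{i_k}$ is positive definite, and each remaining factor equals $-\frac12|g_kb_{i_k}-b_{i_k}|^2$. If this vanished identically, then $g_k$ would fix $U_{i_k}$ pointwise and so lie in $C$. Hence the product is non-zero for a generic choice of the $b_i$.
\end{proof}

\subsection{One replacement leaves bridge number at least $n$.}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We may assume $n\geq2$. Let $\Delta\geq2$ be the distance of the RTR, and let $x,y\in G$ be the images of the meridians in Lemma~\ref{lem:rtr}. Then $G/\ncl{(xy)^\Delta}$ is generated by $b(K')$ conjugates of $r_v$.

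After conjugating $x$ and $y$ simultaneously we may write
\[
x=r_v,\qquad y=gr_vg^{-1},\qquad g=g_1\cdots g_\ell,\quad g_k\in G_{i_k}.
\]
Among all such conjugations and expressions, choose one with $\ell$ least.

\medskip
\noindent{\bf Case (1).} Suppose $\ell\geq2$. By minimality, consecutive indices $i_k$ differ and no $g_k$ lies in $C$. If $g_\ell$ commuted with $r_v$ we could delete it. If $g_1$ did, we could remove it by conjugating the pair by $g_1^{-1}$. So Lemma~\ref{lem:degree} applies, and there is $t\in\C$ with $p(t)=\cos(\pi/\Delta)$.

The vectors $v$ and $\rho_t(g)v$ are roots of $\rho_t(x)$ and $\rho_t(y)$. By Lemma~\ref{lem:refl}(1), $\rho_t$ kills $(xy)^\Delta$. Its image is therefore generated by $b(K')$ reflections. Lemma~\ref{lem:refl}(2) gives $b(K')\geq\dim V\geq n+1$.

\medskip
\noindent{\bf Case (2).} Suppose $\ell\leq1$, so that $g\in G_j$ for some $j$. Let $G'$ be the amalgamated product of the $G_i$ with $i\neq j$. The determinant gives a retraction $G_j\to C$, and hence an epimorphism $G\to G'$. This sends both $x$ and $y$ to $r_v$, so it kills $(xy)^\Delta$. Thus $G'$ is generated by $b(K')$ conjugates of $r_v$.

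Construct $\rho_0$ as above from the $n-1$ factors of $G'$. Its roots span a space of dimension at least $n$, so Lemma~\ref{lem:refl}(2) gives $b(K')\geq n$.
\end{proof}

\begin{thebibliography}{BBMOT22}

\bibitem[BBK21]{BBK}
S. Baader, R. Blair, and A. Kjuchukova.
Coxeter groups and meridional rank of links.
{\em Math. Ann.}, 379:1533--1551, 2021.

\bibitem[BBMOT22]{BBMOT}
K. L. Baker, D. Buck, A. H. Moore, D. O'Donnol, and S. Taylor.
Primality of theta-curves with proper rational tangle unknotting number one.
arXiv:2201.08213, 2022.

\bibitem[BH25]{BH}
M. Brittenham and S. Hermiller.
Unknotting number is not additive under connected sum.
arXiv:2506.24088, 2025.

\bibitem[BMS87]{BMS}
G. Baumslag, J. W. Morgan, and P. B. Shalen.
Generalized triangle groups.
{\em Math. Proc. Cambridge Philos. Soc.}, 102:25--31, 1987.

\bibitem[Boy88]{Boy}
S. Boyer.
On proper powers in free products and Dehn surgery.
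{\em J. Pure Appl. Algebra}, 51:217--229, 1988.

\bibitem[Cor14]{Cor}
C. R. Cornwell.
Knot contact homology and representations of knot groups.
{\em J. Topol.}, 7:1221--1242, 2014.

\bibitem[Dol72]{Dold}
A. Dold.
{\em Lectures on Algebraic Topology}.
Springer, 1972.

\bibitem[FHR88]{FHR}
B. Fine, J. Howie, and G. Rosenberger.
One-relator quotients and free products of cyclics.
{\em Proc. Amer. Math. Soc.}, 102:249--254, 1988.

\bibitem[GL87]{GL}
C. McA. Gordon and J. Luecke.
Only integral Dehn surgeries can yield reducible manifolds.
{\em Math. Proc. Cambridge Philos. Soc.}, 102:97--101, 1987.

\bibitem[Gor81]{Gor}
C. McA. Gordon.
Ribbon concordance of knots in the 3-sphere.
{\em Math. Ann.}, 257:157--170, 1981.

\bibitem[GR62]{GR}
M. Gerstenhaber and O. S. Rothaus.
The solution of sets of equations in groups.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 48:1531--1533, 1962.

\bibitem[How02]{How}
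J. Howie.
A proof of the Scott--Wiegold conjecture on free products of cyclic groups.
{\em J. Pure Appl. Algebra}, 173:167--176, 2002.

\bibitem[IPT26]{IPT}
H. Imori, J. Park, and M. Taniguchi.
Unknotting number, ribbon concordance, and singular instantons.
arXiv:2607.12768, 2026.

\bibitem[JKRS21]{JKRS}
J. Joseph, M. Klug, B. Ruppik, and H. Schwartz.
Unknotting numbers of 2-spheres in the 4-sphere.
{\em J. Topol.}, 14:1321--1350, 2021.

\bibitem[KM10]{KM}
P. Kronheimer and T. Mrowka.
Knots, sutures, and excision.
{\em J. Differential Geom.}, 84:301--364, 2010.

\bibitem[Miy98]{Miy}
K. Miyazaki.
Band-sums are ribbon concordant to the connected sum.
{\em Proc. Amer. Math. Soc.}, 126:3401--3406, 1998.

\bibitem[Mos71]{Mos}
L. Moser.
Elementary surgery along a torus knot.
{\em Pacific J. Math.}, 38:737--745, 1971.

\bibitem[Sch85]{Sch}
M. Scharlemann.
Unknotting number one knots are prime.
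{\em Invent. Math.}, 82:37--55, 1985.

\bibitem[Zha91]{Zhang}
X. Zhang.
Unknotting number one knots are prime: a new proof.
{\em Proc. Amer. Math. Soc.}, 113:611--612, 1991.

\end{thebibliography}

\end{document}
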